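# Erdmann's theorem for Frobenius–Lusztig kernels and Frobenius kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every non-periodic component of the stable Auslander–Reiten quiver of a wild block of a Frobenius–Lusztig kernel is isomorphic to $\mathbb ZA_\infty$. The same holds for all Frobenius kernels of reductive groups, in every positive characteristic. The main tool is a finiteness theorem for arbitrary finite-dimensional algebras: in each dimension, only finitely many modules lie in regular components of type $\mathbb ZA_\infty^\infty$ or $\mathbb ZD_\infty$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$. All modules are finite-dimensional. We study two families of symmetric algebras $A$.

**(Q)** $A=U_\zeta(G_r)$ is the $r$-th Frobenius–Lusztig kernel of a simple complex Lie algebra $\mathfrak g$. Here $G$ is the simply connected $k$-group of the same type, and $\zeta\in k$ is a root of unity of odd order $\ell\geq3$. We make the standing assumptions of [D1]: $p\ne2$, and in type $G_2$ also $p\neq 3$ and $3\nmid\ell$. Any $r\ge0$ is allowed if $p>0$, and $r=0$ if $p=0$. For $r=0$ this is the small quantum group.

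**(C)** $A=\operatorname{Dist}(G_r)$, where $G$ is any connected reductive group, $p>0$ is arbitrary, and $r\ge1$.

Let $\Phi$ be the root system. A *stable component* is a component of the stable Auslander–Reiten quiver. A *tube* is a quiver $\mathbb ZA_\infty/\langle\tau^m\rangle$, and $\tilde A_{12}$ is the Kronecker quiver.

### Previous results

Erdmann [E2] proved that all stable components of a wild block of a finite group have tree class $A_\infty$. The best results I know of for (Q) and (C) are the following.

* In case (Q) with $\mathfrak g\ne\mathfrak{sl}_2$, the main theorem of Külshammer [K1] says that a non-periodic component is $\mathbb ZA_\infty$, $\mathbb ZA_\infty^\infty$ or $\mathbb ZD_\infty$. The last two shapes are excluded if $r=0$ and the component contains the restriction of a $U_\zeta(\mathfrak g)$-module. The support variety argument in [K1, §6] assumes good characteristic and $\ell\ge h$, the Coxeter number.
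* In case (C), Farnsteiner [F] classified the finite and Euclidean components and showed that components of complexity at least three are $\mathbb ZA_\infty$. Components containing simple modules or baby Verma modules are treated in [F] and by Farnsteiner and Röhrle [FR], with restrictions on $p$.

These results leave open whether $\mathbb ZA_\infty^\infty$ and $\mathbb ZD_\infty$ occur, even for small quantum groups.

### New results

**Theorem A.** *Let $A$ be as in (Q) or (C). Every stable component of $A$ is $\mathbb ZA_\infty$, a tube, or $\mathbb Z\tilde A_{12}$. The last shape occurs only in tame blocks, and only if $\Phi$ has an irreducible component of type $A_1$. In particular:*

1. *Every stable component of a wild block of $A$ has tree class $A_\infty$.*
2. *If $\mathfrak g\ne\mathfrak{sl}_2$, then every non-periodic stable component of $U_\zeta(G_r)$ is $\mathbb ZA_\infty$, for every $r$.*

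The exception is necessary, since $\mathbb Z\tilde A_{12}$ occurs for the small quantum group of $\mathfrak{sl}_2$. We assume neither a lifting property of the component, nor $\ell\ge h$, nor finite generation of the cohomology of $U_\zeta(G_r)$.

Recall that a component of the Auslander–Reiten quiver is *regular* if it contains no projective and no injective module.

**Theorem B.** *Let $\Lambda$ be any finite-dimensional $k$-algebra and let $d\ge1$. Up to isomorphism, only finitely many indecomposable modules of dimension at most $d$ lie in regular components of type $\mathbb ZA_\infty^\infty$ or $\mathbb ZD_\infty$.*

Theorem B implies that modules in such components are fixed by every connected group of automorphisms (§2). If the group is semisimple, these modules carry canonical gradings centred at zero (§3). Taking syzygies moves degrees away from zero, and this leads to a contradiction (§4). In §5 we check that the argument applies to (Q) and (C).

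## 2. A finiteness theorem

Let $\Lambda$ be a finite-dimensional algebra. We use the following standard facts.

**(F1)** [ASS, IV.1.7, IV.1.8] Let $0\to E\xrightarrow{f}N\xrightarrow{\pi}C\to0$ be exact with $f$ irreducible. Then $C$ is indecomposable. For each $u:Y\to C$, either $u=\pi s$ for some $s$, or $\pi=ut$ for some $t$. The dual statement holds for irreducible epimorphisms.

**(F2)** (Harada–Sai; [ASS, IV.5.2]) A composite of $2^d-1$ non-isomorphisms between indecomposable modules of dimension at most $d$ is zero.

**(F3)** (Bautista–Smalø; [ARS, VII.2]) A composite of irreducible maps along a sectional path is nonzero. By (F2), an infinite sectional path therefore has only finitely many terms of dimension at most $d$.

**(F4)** (Auslander's defect formula; [ARS, IV.4]) A short exact sequence stays exact under $\operatorname{Hom}(\Sigma,-)$ if and only if it stays exact under $\operatorname{Hom}(-,\tau\Sigma)$.

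**(F5)** The Auslander–Reiten quiver is locally finite. The dimensions of adjacent vertices differ by a factor of at most $c=1+(\dim\Lambda)^2$; see for example [CT, Lemma 3.1].

The next proposition is the key step.

**Proposition 2.1.** *Fix a module $\Sigma$ and an integer $d$. Up to isomorphism, only finitely many indecomposable modules $N$ of dimension at most $d$ occur in an exact sequence*
$$0\to E\xrightarrow{f}N\xrightarrow{\pi}C\to0$$
*with $f$ irreducible and $\operatorname{Hom}(\Sigma,\pi)$ not surjective.*

*Proof.* Suppose there is an infinite family of such maps $\pi_i:N_i\to C_i$, $i\in I$, with the $N_i$ pairwise non-isomorphic. Choose $u_i:\Sigma\to C_i$ that does not factor through $\pi_i$. By (F1), the set
$$B_i=\{b\in\operatorname{Hom}(N_i,\Sigma): u_ib=\pi_i\}$$
is non-empty. It does not contain $0$.

*Step 1. Every non-empty subset $J\subseteq I$ contains an index $i$ for which there is $b\in B_i$ such that $u_jb$ factors through $\pi_j$ for all $j\in J$.*

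Suppose not. Given $i\in J$ and $b\in B_i$, there is then $j\in J$ such that $u_jb$ does not factor through $\pi_j$. Necessarily $j\ne i$. By (F1), $\pi_j=u_jbt$ for some $t:N_j\to N_i$. Thus $bt\in B_j$, and $t$ is not an isomorphism. Repeating the argument gives non-isomorphisms $t_1,t_2,\dots$ between members of the family with $bt_1\cdots t_n\ne0$ for all $n$. This contradicts (F2).

*Step 2.* Apply Step 1 to $I$, remove the index obtained, and repeat. After relabelling, we obtain distinct members $N_1,N_2,\dots$, elements $b_i\in B_i$, and maps $s_{ji}:N_i\to N_j$ such that
$$u_jb_i=\pi_js_{ji}\qquad(i<j).$$

Let $K\subseteq\Sigma$ be a subspace of largest dimension among those contained in $\ker u_j$ for infinitely many $j$. Passing to a subsequence, we may assume that $K\subseteq\ker u_j$ for all $j$. By maximality, each vector outside $K$ lies in only finitely many of these kernels.

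Let $x\in N_i$ satisfy $\pi_i(x)\ne0$. Then $u_ib_i(x)\ne0$, so $b_i(x)\notin K$. Hence there is $j>i$ with
$$\pi_j(s_{ji}(x))=u_jb_i(x)\ne0 .$$
We can now repeat this with $s_{ji}(x)\in N_j$ in place of $x$. We obtain arbitrarily long nonzero composites of the non-isomorphisms $s_{ji}$, again contradicting (F2). ∎

**Corollary 2.2.** *For each $d$, only finitely many indecomposable modules $N$ of dimension at most $d$ admit an irreducible monomorphism $E\to N$ with $\dim\tau E>\dim\tau N$.*

*Proof.* If $P_1\to P_0\to M\to0$ is a minimal projective presentation, then
$$\dim\tau M=\dim\operatorname{Hom}(M,\Lambda)-\dim\operatorname{Hom}(P_0,\Lambda)+\dim\operatorname{Hom}(P_1,\Lambda).$$
Let $S$ be simple with injective hull $I_S$. Its projective cover has multiplicity $\dim\operatorname{Hom}(M,S)$ in $P_0$. Its multiplicity in $P_1$ is
$$\dim\operatorname{Ext}^1(M,S)=\dim\operatorname{Hom}(M,S)-\dim\operatorname{Hom}(M,I_S)+\dim\operatorname{Hom}(M,I_S/S).$$
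So $M\mapsto\dim\tau M$ is an integral linear combination of functions $\dim\operatorname{Hom}(-,Z_a)$, for finitely many fixed modules $Z_a$.

Put $\Sigma=\bigoplus_a\tau^{-1}Z_a$. Then $\bigoplus_a Z_a$ is the direct sum of $\tau\Sigma$ and an injective module. If $0\to E\to N\to C\to0$ stays exact under $\operatorname{Hom}(\Sigma,-)$, then by (F4) it stays exact under every $\operatorname{Hom}(-,Z_a)$. In that case $\dim\tau N=\dim\tau E+\dim\tau C\geq\dim\tau E$. Now apply Proposition 2.1. ∎

### Coordinates

Let $\Theta$ have type $\mathbb ZA_\infty^\infty$ or $\mathbb ZD_\infty$. We allow $\Theta$ to be either a regular component or a stable component of a self-injective algebra.

In type $A_\infty^\infty$, label the vertices $M(i,j)$ with $(i,j)\in\mathbb Z^2$. The arrows increase one coordinate by $1$, and $\tau M(i,j)=M(i-1,j-1)$. Put $\delta(i,j)=\dim M(i,j)$.

In type $D_\infty$, use the same notation for $i<j$, and place two vertices $M^\pm(i,i)$ at each diagonal position. Extend $\delta$ to $\mathbb Z^2$ by
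$$\delta(i,i)=\dim M^+(i,i)+\dim M^-(i,i),\qquad\delta(j,i)=\delta(i,j).$$

In both types $\delta$ is positive, and the almost split sequences give
$$\delta(i,j)+\delta(i+1,j+1)=\delta(i+1,j)+\delta(i,j+1)+\varepsilon(i,j)\tag{1}$$
for all $(i,j)\in\mathbb Z^2$. The term $\varepsilon$ accounts for projective middle terms. It has finite support, and it is zero if $\Theta$ is regular.

**Proof of Theorem B.** Let $\Theta$ be a regular component of one of these types, containing a module of dimension at most $d$. By (1) we can write $\delta(i,j)=a_i+b_j$.

Choose $(i,j)$ minimising $\delta$, with $i\le j$ in type $D_\infty$. Then $a_{i\pm1}\ge a_i$, and $\delta(i,j)\le cd$ by (F5). Consider the arrow
$$E=M(i,j+2)\longrightarrow N=M(i+1,j+2)$$
and its translate $M(i-1,j+1)\to M(i,j+1)$. An irreducible map is a proper monomorphism or a proper epimorphism. Hence $\dim E<\dim N$ and $\dim\tau E>\dim\tau N$. Moreover $\dim N\le c^4d$ by (F5). By Corollary 2.2 there are finitely many possibilities for $N$, and so for $\Theta$.

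In each such component, (F3) shows that $\delta(n,0)$ and $\delta(0,n)$ tend to infinity as $|n|\to\infty$. (In type $D_\infty$, use the symmetry of $\delta$.) Thus $a_n,b_n\to\infty$, and $\Theta$ has only finitely many vertices of dimension at most $d$. ∎

Suppose a linear algebraic group $H$ acts rationally on $\Lambda$ by algebra automorphisms. For $g\in H$, let $M^g$ be $M$ with the action $a*m=(g^{-1}a)m$. Call $M$ *$H$-invariant* if $M^g\cong M$ for all $g\in H$.

**Corollary 2.3.** *Let $H$ be connected. An indecomposable module is $H$-invariant if its Auslander–Reiten component contains a projective module, or is regular of type $\mathbb ZA_\infty^\infty$ or $\mathbb ZD_\infty$.*

*Proof.* The stabiliser of the isomorphism class of $M$ is the image in $H$ of the algebraic group
$$H_M=\{(g,\varphi)\in H\times GL(M):\varphi(am)=(ga)\varphi(m)\text{ for all }a,m\}.$$
It is therefore closed. Since $H$ is connected, a module with only finitely many twists up to isomorphism is $H$-invariant.

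This applies to indecomposable projectives. By local finiteness it applies to every neighbour of an invariant vertex, which proves the first case. The second case follows from Theorem B, because twisting preserves dimensions and shapes of components. ∎

## 3. Balanced gradings

Let a torus $T$ act rationally on $\Lambda$ by algebra automorphisms, and put $V=X(T)\otimes\mathbb Q$. The weight spaces give a grading of $\Lambda$. A *graded module* means a $V$-graded module, and $M\langle\mu\rangle$ is $M$ with all degrees raised by $\mu$.

Projective covers and injective hulls of graded modules can be formed in the graded category; cf. [GG]. For self-injective $\Lambda$, the syzygy functor $\Omega$ is thus an autoequivalence of the graded stable category, compatible with forgetting the grading.

The following lemma is well known.

**Lemma 3.1.** *A $T$-invariant indecomposable module $M$ has a grading, unique up to graded isomorphism and shift.*

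*Proof.* The map $T_M\to T$ is surjective, so a maximal torus $T'$ of $T_M$ maps onto $T$. The $T'$-weight spaces grade $M$ by $X(T')\supseteq X(T)$. Applying a linear retraction $X(T')\otimes\mathbb Q\to V$ gives a $V$-grading.

Given two gradings, decompose the identity of $M$ into maps that are homogeneous from the first grading to the second. Since $\operatorname{End}(M)$ is local, one of these maps is invertible. ∎

Call a graded module *balanced* if
$$\sum_{\lambda\in V}(\dim M_\lambda)\,\lambda=0 .$$
By Lemma 3.1, a $T$-invariant indecomposable module has a balanced grading, unique up to graded isomorphism. If two terms of a graded short exact sequence are balanced, then so is the third.

Fix a norm on $V\otimes\mathbb R$. For a nonzero graded vector space $M$, put $\|M\|=\max\{\|\lambda\|:M_\lambda\ne0\}$.

**Lemma 3.2.** *If $M$ is indecomposable and balanced, then $\|M\|\le\|\Lambda\|\dim M$.*

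*Proof.* Join two degrees of $M$ if their distance is at most $\|\Lambda\|$. The resulting graph is connected, since otherwise $M$ would decompose. So the set of degrees has diameter at most $\|\Lambda\|\dim M$. Its convex hull contains $0$, which gives the bound. ∎

Now suppose $T$ is a maximal torus of a connected semisimple group $H$ acting on $\Lambda$. Let $W$ be the Weyl group, so that $V^W=0$. Write $\operatorname{Irr}(E,N)=\operatorname{rad}(E,N)/\operatorname{rad}^2(E,N)$.

**Lemma 3.3.** *Let $\Lambda$ be self-injective, and let $E,N$ be indecomposable, $H$-invariant and balanced.*

1. *The graded module $\Omega^nN$ is balanced for every $n\in\mathbb Z$.*
2. *The space $\operatorname{Irr}(E,N)$ is graded. It is concentrated in degree $0$ if it has dimension $1$. The same holds in dimension $2$ if $H$ has no factor of type $A_1$.*

*Proof.* Let $\dot w\in H$ represent $w\in W$. Grade $N^{\dot w}$ by placing $N_\lambda$ in degree $w\lambda$. This grading is balanced, so $N^{\dot w}\cong N$ as graded modules. The same holds for $E$.

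(1) This twist commutes with $\Omega^{\pm1}$. Hence the multiset of degrees of $\Omega^nN$ is $W$-invariant, and its sum lies in $V^W=0$.

(2) Choose a torus $\tilde T$ covering $T$ whose character lattice in $V$ contains all degrees of $E$ and $N$. Each $t\in\tilde T$ acts by isomorphisms $E^t\to E$ and $N^t\to N$. Twisting preserves $\operatorname{rad}$ and $\operatorname{rad}^2$. These subspaces of $\operatorname{Hom}(E,N)$ are therefore $\tilde T$-stable, that is, graded.

Likewise, the graded isomorphisms $E^{\dot w}\cong E$ and $N^{\dot w}\cong N$ show that the multiset of degrees of $\operatorname{Irr}(E,N)$ is $W$-invariant. A nonzero $W$-orbit has at least two elements. If there is no factor of type $A_1$, it has at least three: its projection to some irreducible summand of $V$, of dimension at least two, spans that summand and has sum zero. ∎

## 4. A criterion for tree class $A_\infty$

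We use the following known results for a self-injective algebra.

* A stable component containing a $\tau$-periodic module is finite or a tube [HPR].
* A non-periodic stable component whose modules have finite complexity is $\mathbb Z\Delta$, where $\Delta$ is an acyclic Euclidean quiver or one of $A_\infty$, $A_\infty^\infty$, $D_\infty$ [KZ, Main Theorem].
* Finite components are not regular, by Auslander's theorem [ASS, IV.5.4]. Euclidean components are not regular either [KZ, Main Theorem].

**Theorem 4.1.** *Let $\Lambda$ be a symmetric algebra whose modules all have finite complexity. Let a connected semisimple group $H$, with maximal torus $T$, act rationally on $\Lambda$ by algebra automorphisms. Assume the following condition.*

**(P)** *For every non-projective graded module $M$ there are a graded module $Y$, an element $0\ne\mu\in V$, and a degree-zero map $Y\to M$ not factoring through a projective module, such that $\Omega^2Y\cong Y\langle\mu\rangle$ in the graded stable category.*

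*Then every stable component is $\mathbb ZA_\infty$, a tube, or $\mathbb Z\tilde A_{12}$. The last case requires $H$ to have a factor of type $A_1$.*

*Proof.* We first record a consequence of (P). Let $M$ be graded and non-projective, and let $M_n$ be any graded module stably isomorphic to $\Omega^{2n}M$. Applying $\Omega^{2n}$ to the map in (P) gives a nonzero degree-zero map $Y\langle n\mu\rangle\to M_n$. Hence
$$\|M_n\|\ \ge\ |n|\,\|\mu\|-\|Y\|\ \longrightarrow\ \infty\qquad(|n|\to\infty).\tag{2}$$

Suppose $\Theta$ is a component not allowed by the conclusion. Then $\Theta$ is finite, Euclidean, or of type $\mathbb ZA_\infty^\infty$ or $\mathbb ZD_\infty$. By Corollary 2.3, all modules in $\Theta$ and all indecomposable projectives are $H$-invariant. Give them their balanced gradings.

Since $\Lambda$ is symmetric, $\tau=\Omega^2$. By Lemma 3.3(1), for $N\in\Theta$ the balanced grading of $\tau^nN$ is that of $\Omega^{2n}N$.

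Every arrow ending in $\Theta$, including an arrow from a projective module, has multiplicity one unless $\Theta\cong\mathbb Z\tilde A_{12}$. In that case multiplicities are at most two, and by assumption $H$ has no factor of type $A_1$. So Lemma 3.3(2) shows that $\operatorname{Irr}(E,N)$ is concentrated in degree zero whenever $N\in\Theta$.

**Case 1: $\Theta$ is finite or Euclidean.** Let $N\in\Theta$. Lift bases of the spaces $\operatorname{Irr}(E,N)$ to degree-zero maps. Together these form a minimal right almost split map $\bigoplus_E E^{m_E}\to N$, where $m_E=\dim\operatorname{Irr}(E,N)$ [ASS, IV.4.2]. Its kernel is $\tau N$ with a balanced grading. In the group ring $\mathbb Z[V]$, the graded characters therefore satisfy
$$\operatorname{ch}\tau N+\operatorname{ch}N=\sum_E m_E\operatorname{ch}E .$$

If $\Theta=\mathbb Z\Delta$ is Euclidean, these relations express the character of every module in $\Theta$ as an integral linear combination of finitely many characters, namely those of one slice $\Delta$ and those of the indecomposable projectives. Thus $\|N\|$ is bounded on $\Theta$. This is also true if $\Theta$ is finite. But $\|\tau^nN\|\to\infty$ by (2), a contradiction.

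**Case 2: $\Theta$ has type $\mathbb ZA_\infty^\infty$ or $\mathbb ZD_\infty$.** We use Erdmann's idea of comparing kernels of irreducible maps with periodic modules [E2, Proposition 1.5].

In the coordinates of §2, choose an irreducible map of degree zero
$$f:E=M(0,2)\longrightarrow N=M(1,2).$$
Let $f_n:E_n\to N_n$ be a degree-zero representative of $\Omega^{2n}f$, where $E_n=\tau^nE$ and $N_n=\tau^nN$. Each $f_n$ is irreducible [ARS, X.1].

We claim that $f_n$ is injective for infinitely many $n<0$ and surjective for infinitely many $n>0$. For $|i|$ large, (1) shows that $\delta(i+1,j)-\delta(i,j)$ is independent of $j$. For such $i$,
$$\dim N_{-i}-\dim E_{-i}=\delta(i+1,0)-\delta(i,0),$$
and this number is nonzero. Since $\delta(i,0)$ is a positive integer for every $i\in\mathbb Z$, the difference is positive for infinitely many $i>0$ and negative for infinitely many $i<0$. This proves the claim.

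Complete $f$ to a triangle
$$E\xrightarrow{f}N\xrightarrow{\pi}C\longrightarrow\Omega^{-1}E$$
in the graded stable category. As $f$ is not a stable isomorphism, $C$ is not projective. Let $Y$ be given by (P) for $C$. Forgetting gradings, we have a stable isomorphism $\Omega^2Y\cong Y$, and $\underline{\operatorname{Hom}}(Y,C)\ne0$. We obtain a contradiction by showing that the map of ungraded stable Hom-spaces
$$\pi_*:\underline{\operatorname{Hom}}(Y,N)\longrightarrow\underline{\operatorname{Hom}}(Y,C)$$
is both surjective and zero.

*The map $\pi_*$ is surjective.* If $f_n$ is injective, its cokernel $C_n$ is indecomposable, balanced, and stably isomorphic to $\Omega^{2n}C$ as a graded module. By the claim, (2) and Lemma 3.2, we can choose such an $n$ with $\dim C_n>\dim Y$.

Then no map $Y\to C_n$ is surjective. By (F1), every such map factors through $N_n\to C_n$. Applying $\Omega^{-2n}$ and using the periodicity of $Y$ shows that $\pi_*$ is surjective.

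*The map $\pi_*$ is zero.* If $f_n$ is surjective, its kernel $K_n$ is indecomposable, balanced, and stably isomorphic to $\Omega^{2n}(\Omega C)$ as a graded module. As before, we can choose such an $n$ with $\dim K_n>\dim Y$.

Then no map $K_n\to Y$ is injective. By the dual of (F1), every such map extends to $E_n$. It therefore vanishes stably on composition with the connecting map $\Omega N_n\to K_n$, which is isomorphic to $\Omega^{2n+1}\pi$. Since $\Omega^{-2n-1}Y\cong\Omega Y$, it follows that
$$\pi^*:\underline{\operatorname{Hom}}(C,\Omega Y)\longrightarrow\underline{\operatorname{Hom}}(N,\Omega Y)$$
is zero. For a symmetric algebra, the Auslander–Reiten formula gives a natural isomorphism $\underline{\operatorname{Hom}}(Y,-)^*\cong\underline{\operatorname{Hom}}(-,\Omega Y)$. Hence $\pi_*=0$. ∎

## 5. Proof of Theorem A

Let $A$ be as in (Q) or (C). It is symmetric; see [K1, §3] and [FR, Lemma 2.1]. Its modules have finite complexity by [D2, Theorem 6.3.1] and [FS], respectively. It remains to provide a group action and to verify (P).

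Let $X$ be the character lattice of a maximal torus $T$ of $G$. The algebra $A$ is graded by $\mathbb Z\Phi\subseteq X$. By an *$AT$-module* we mean a rational $U_\zeta^0A$-module in case (Q), and a $G_rT$-module in case (C). Such a module is in particular an $X$-graded $A$-module.

### 5.1. Periodic test modules

For $\alpha\in\Phi$, the root subalgebra $A_\alpha\subseteq A$ is generated by divided powers of a root vector. It is a commutative truncated polynomial algebra with the following generators.

* In case (Q), there is one generator of degree $\alpha$ and nilpotency order $\ell$. For each $0\le i<r$ there is one of degree $p^i\ell\alpha$ and nilpotency order $p$.
* In case (C), for each $0\le i<r$ there is one generator of degree $p^i\alpha$ and nilpotency order $p$.

**Detection theorem** (Cline–Parshall–Scott [CPS] for (C), Drupieski [D1] for (Q)). *An $AT$-module is projective over $A$ if and only if it is free over $A_\alpha$ for every $\alpha\in\Phi$.*

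In case (C), the statement for reductive $G$ follows from the simply connected semisimple case. Indeed, suppose $M$ is free over all $A_\alpha$. Pulling back to the simply connected cover of the derived group shows that $M$ is free over the distribution algebras of $U_r$ and $U_r^+$, where $U$ and $U^+$ are the opposite maximal unipotent subgroups. Freeness over the first gives a baby Verma filtration [J, II.11.2]. Freeness over the second and the tensor identity then show that $M\otimes M^*$ is projective. Hence so is $M$, a summand of $M\otimes M^*\otimes M$.

For higher kernels the algebras $A_\alpha$ are not uniserial, which is the obstacle noted in [K1, §6]. The grading removes it.

**Lemma 5.1.** *Let $R=k[x_1,\dots,x_s]/(x_1^{n_1},\dots,x_s^{n_s})$, with all $n_i\ge2$, be $\mathbb Z$-graded with $\deg x_i>0$. Suppose the numbers $e_i=n_i\deg x_i$ are strictly increasing. If a graded $R$-module $M$ is free over each $k[x_i]/(x_i^{n_i})$, then it is free over $R$.*

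*Proof.* We may assume $s>1$. Write $R=R'\otimes R''$ with $R''=k[x_s]/(x_s^{n_s})$. By induction $M$ is free over $R'$, and it is free over $R''$. So there are graded isomorphisms
$$\operatorname{Tor}^{R''}_{2n}(k,k\otimes_{R'}M)\cong\operatorname{Tor}^R_{2n}(k,M)\cong\operatorname{Tor}^{R'}_{2n}(k,k\otimes_{R''}M).$$
In the minimal resolution of $k$ over $k[x_i]/(x_i^{n_i})$, the $m$-th generator has degree at most $me_i/2$, with equality for even $m$. The left side therefore lies in degrees at least $ne_s+\min\deg M$. The right side lies in degrees at most $ne_{s-1}+\max\deg M$.

For large $n$ both sides must vanish. So $M$ has finite projective dimension over the local self-injective algebra $R$, and is free. ∎

**Lemma 5.2.** *Let $M$ be an $AT$-module that is not projective over $A$. There are a $\mathbb Z\Phi$-graded $A$-module $Y$, an element $0\neq\mu\in\mathbb Z\Phi$ with $\Omega^2Y\cong Y\langle\mu\rangle$ stably, and a homogeneous map $Y\to M$ not factoring through a projective module.*

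*Proof.* By the detection theorem, $M$ is not free over some $A_\alpha$. Apply Lemma 5.1 to the grading given by $\langle-,\alpha^\vee\rangle$. The numbers $e_i$ are proportional to $\ell,p\ell,\dots,p^r\ell$ in case (Q), and to $p,\dots,p^r$ in case (C). We obtain a generator $x$, of degree $\gamma\ne0$ and nilpotency order $n$, such that $M$ is not free over $R=k[x]/(x^n)$.

Projective $A$-modules lift to $AT$-modules, so they are free over $A_\alpha$ and hence over $R$. Since $A$ is symmetric, dualising shows that $A$ is also free as a right $R$-module. Put $Y=A\otimes_Rk=A/Ax$. Inducing the periodic resolution of $k$ gives an exact sequence
$$0\to Y\langle n\gamma\rangle\to A\langle\gamma\rangle\to A\to Y\to0 .$$
So we can take $\mu=n\gamma$.

As $M$ is not free over $R$, there is a homogeneous $m\in M$ with $xm=0$ and $m\notin x^{n-1}M$. Consider the map $Y\to M$ sending $1$ to $m$. In a projective module $Q$, every element killed by $x$ lies in $x^{n-1}Q$. So this map does not factor through a projective module. ∎

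Condition (P) need only be checked for indecomposable graded modules, and it is unaffected by shifts. It thus suffices to show that such modules correspond, after a shift, to $AT$-modules.

### 5.2. Case (C)

Take $\Lambda=A$. Let $H$ be the simply connected cover of the derived group of $G$, acting by conjugation. Then $V=\mathbb Q\Phi$, and the grading of $\Lambda$ is the root lattice grading.

Let $M$ be an indecomposable graded module. After a shift its degrees lie in $\mathbb Z\Phi$. The diagonalisable group scheme $T_r$ has character group $X/p^rX$ and preserves each $M_\gamma$. For $\nu\in X/p^rX$, the sum over $\gamma$ of the $(\nu+\gamma)$-weight spaces of $T_r$ in $M_\gamma$ is a direct summand of $M$. So only one $\nu$ occurs.

Shifting degrees by a representative of $\nu$ makes $M$ a $G_rT$-module. Lemma 5.2 now gives (P).

### 5.3. Case (Q)

Here we let the group act on a Morita equivalent algebra. Put $U=U_\zeta(\mathfrak g)$ and $u=U_\zeta(G_0)$. Put $q=p^r\ell$, where $q=\ell$ and $G_r=1$ if $r=0$. We use the following standard facts; see [D1], [D2] and [K1, §2].

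* The Hopf subalgebra $u$ is normal in $U$. The quantum Frobenius map identifies $U/\!/u$ with $\operatorname{Dist}(G)$ and maps $A$ onto $\operatorname{Dist}(G_r)$.
* Every simple $A$-module is the restriction of a $U$-module with a weight space decomposition. One of them, the Steinberg module $\mathrm{St}$, is projective over $A$.

Let $L$ be the direct sum of these lifts, and put
$$P=\mathrm{St}^*\otimes\mathrm{St}\otimes L .$$
This $U$-module is projective over $A$ and maps onto $L$. It is therefore a projective generator for $A$, and
$$\Lambda=\operatorname{End}_A(P)^{\mathrm{op}}$$
is Morita equivalent to $A$. In particular, $\Lambda$ is symmetric and its modules have finite complexity.

The action $y\cdot\varphi=\sum y_{(1)}\,\varphi\,S(y_{(2)})$ makes $\operatorname{End}_k(P)$ a $U$-module algebra. Its $u$-invariants form a finite-dimensional $\operatorname{Dist}(G)$-module algebra, so $G$ acts rationally on them by algebra automorphisms. Moreover
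$$\operatorname{End}_A(P)=\operatorname{End}_k(P)^A=\big(\operatorname{End}_k(P)^u\big)^{G_r}.$$
Thus the semisimple group $H=G/G_r$, which has root system $\Phi$, acts on $\Lambda$.

Identify the character lattice of its torus $T/T_r$ with $qX$. The weight grading of $\Lambda$ is then the grading by degrees of endomorphisms of the $X$-graded space $P$. The functors $P\otimes_\Lambda-$ and $\operatorname{Hom}_A(P,-)$ are inverse equivalences between the categories of $V$-graded modules. They commute with shifts and with forgetting the grading.

Let $M$ be an indecomposable graded $\Lambda$-module. After a shift its degrees lie in $qX$. It then has a presentation by sums of modules $\Lambda\langle q\lambda\rangle$ with $\lambda\in X$. Hence $P\otimes_\Lambda M$ is the cokernel of a degree-zero $A$-linear map between sums of the $AT$-modules $P\langle q\lambda\rangle=P\otimes k_{q\lambda}$. So it is an $AT$-module. Applying Lemma 5.2 and transporting back gives (P).

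### 5.4. Conclusion

In both cases Theorem 4.1 applies to an algebra Morita equivalent to $A$. This gives the list of shapes and the condition on $\Phi$. A connected symmetric algebra with a component $\mathbb Z\tilde A_{12}$ is special biserial, and hence tame; see [E1, IV.3.8.3] and [K1, §4]. Theorem A follows. ∎

## 6. Two consequences

**Corollary 6.1.** *In case (Q), let $\mathfrak g\ne\mathfrak{sl}_2$ and let $r$ be arbitrary. Every non-projective simple module $S$ lies at the end of a component $\mathbb ZA_\infty$. For its projective cover $P(S)$, the module $\operatorname{rad}P(S)/\operatorname{soc}P(S)$ is indecomposable.*

*Proof.* Work over the algebra $\Lambda$ of §5.3. There are finitely many simple modules, so $S$ is $H$-invariant. Give it its balanced grading. By Lemma 3.3(1), all $\Omega^{2n}S$ are balanced. If $S$ were periodic, uniqueness of balanced gradings would contradict (2). So $S$ lies in a component $\mathbb ZA_\infty$ by Theorem A. For simple modules in such components, the two assertions are [K1, Theorem 7.1 and Corollary 7.2]. ∎

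Theorem B also removes the gradability hypothesis from the main theorem of [K2] on the Borel and nilpotent parts of the small quantum group.

**Corollary 6.2.** *In case (Q), let $\mathfrak g\ne\mathfrak{sl}_2$, let $p$ be zero or good for $\Phi$, and let $\ell>h$. Every non-periodic stable component of $u_\zeta(\mathfrak b)$ or $u_\zeta(\mathfrak n)$ is $\mathbb ZA_\infty$.*

*Proof.* By [K2, §§2, 4, 5], such a component is $\mathbb ZA_\infty$, $\mathbb ZA_\infty^\infty$ or $\mathbb ZD_\infty$, and components of the last two types contain no module gradable by the root lattice. The root lattice grading is an action of a torus. By Corollary 2.3 and Lemma 3.1, every module in a component of the last two types is gradable. So these types do not occur. ∎
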